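\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\Max}{Max}

\begin{document}

\begin{center}
{\bf\Large Clifford $t$-class semigroups of PVMDs: a short proof}
\bigskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Kabbaj and Mimouni proved that a Pr\"ufer $v$-multiplication domain (PVMD) has Clifford $t$-class semigroup if and only if it is of Krull type. We give a short proof that uses only prime avoidance and the first properties of the $t$-operation. In one direction, the regularity of an ideal is checked one element at a time. In the other, a single recursion yields the generators of an ideal that is not regular. The theorems of Bazzoni--Salce on valuation domains and of Bazzoni on Pr\"ufer domains are not used, and follow as special cases.

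\section{\bf Introduction}

Let $R$ be an integral domain. Its fractional $t$-ideals, taken up to isomorphism and multiplied by the rule $(I,J)\mapsto (IJ)_t$, form the $t$-class semigroup ${\mathcal S}_t(R)$. An element $s$ of a commutative semigroup is regular if $s=s^2s'$ for some element $s'$, and the semigroup is Clifford if all its elements are regular. When ${\mathcal S}_t(R)$ is Clifford, $R$ is called Clifford $t$-regular. The same definitions, with all nonzero fractional ideals and the ordinary product, give the class semigroup and the Clifford regular domains.

In 1994, Zanardo and Zannier showed that an integrally closed Clifford regular domain must be Pr\"ufer \cite{ZZ}. In 1996, Bazzoni and Salce proved that valuation domains are Clifford regular \cite{BS}. Bazzoni then identified the Clifford regular Pr\"ufer domains as those of finite character \cite{Ba1,Ba2}. The $t$-analogue of a Pr\"ufer domain is a PVMD, that is, a domain whose nonzero finitely generated ideals are $t$-invertible. A PVMD is of Krull type if each nonzero element lies in only finitely many $t$-maximal ideals \cite{Gr1,Gr2}. Kabbaj and Mimouni proved that ``{\em a PVMD is Clifford $t$-regular if and only if it is a Krull-type domain}'' \cite[Theorem 3.2]{KM}.

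Their proof of necessity takes eight lemmas and a study of the tree of $t$-primes. Their proof of sufficiency computes localizations of $(I:I^2)$ and appeals to the Bazzoni--Salce theorem. Halter-Koch later extended the result to ideal systems on monoids \cite{HK}. Necessity also follows from the solutions of Bazzoni's conjecture on locally principal ideals; see \cite{HMMT,Mc} for Pr\"ufer domains and \cite{HK,Za,FPT} for PVMDs. (For the contents of \cite{HK,HMMT,Mc,Za,DZ} we rely on the accounts in \cite{FPT,Ga,GP}.) The shortest such route known to us combines three results:
\begin{itemize}
\item[(a)] In a Clifford $t$-regular PVMD, $t$-locally principal ideals are $t$-invertible \cite[Lemma 3.4]{KM}.
\item[(b)] This property forbids infinite families of pairwise $t$-comaximal $t$-invertible $t$-ideals with nonzero intersection \cite[Proposition 4]{Za}.
\item[(c)] Finite $t$-character is equivalent to the absence of such families of $t$-ideals of finite type; see \cite{DZ} and \cite[Proposition 1.6]{FPT}.
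\end{itemize}

This paper proves both implications directly, without (a), (b), (c) or the Bazzoni--Salce theorem. Section~\ref{sec:2} fixes notation and recalls how the $t$-operation localizes in a PVMD. Section~\ref{sec:3} proves the theorem. The main simplification is in sufficiency, where $(I:I^2)$ is never computed or localized. For each nonzero $a\in I$ we find a finitely generated $G\subseteq I^2$ with $aG^{-1}\subseteq(I:I^2)$, and $G$ has to be adjusted only at the $t$-maximal ideals containing $a$. For necessity, one recursion (Lemma~\ref{lem:sep}) takes the place of (c), and the resulting ideal is tested for regularity along one sequence of $t$-maximal ideals. Section~\ref{sec:4} writes this ideal down in two classical rings.

Several ingredients are borrowed. Building a finitely generated subideal from one element and finitely many local witnesses is the usual way to exploit finite character (cf.\ \cite[Lemma 37.3]{Gi}). Our non-regular ideal is a variant of the sums of inverses in \cite[Lemma 3.9]{KM}, which go back to Bazzoni's work and reappear in \cite{Za,FPT}. Lemma~\ref{lem:sep} is modelled on the fact that an infinite Hausdorff space has an infinite discrete subspace, and the ideal $P$ in its proof is a cofinite version of the ultrafilter limits of \cite{CLT}.

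\section{\bf Basic results on the $t$-operation}\label{sec:2}

Throughout, $R$ is a domain with quotient field $K\neq R$ (for a field there is nothing to prove), and fractional ideals are nonzero. We write $(I:J)=\{z\in K\mid zJ\subseteq I\}$, $I^{-1}=(R:I)$ and $I_v=(I^{-1})^{-1}$. The $t$-closure $I_t$ is the union of the $F_v$, where $F$ runs over the nonzero finitely generated subideals of $I$. We call $I$ a $t$-ideal if $I=I_t$, and $t$-invertible if $(II^{-1})_t=R$. The maximal elements among the proper integral $t$-ideals are the $t$-maximal ideals; they form the set $\Max_t(R)$.

We use the following textbook facts; see \cite[Sections 32 and 34]{Gi} and \cite{Gr1} for the first two, and \cite[Theorem 81]{Kap} for the third.

\begin{itemize}
\item {\tt Fact 1.} The map $I\mapsto I_t$ is a closure operation with $R_t=R$, $(cI)_t=cI_t$ for $0\ne c\in K$, and $(I_tJ)_t=(IJ)_t$.

\item {\tt Fact 2.} Every proper integral $t$-ideal lies in a $t$-maximal ideal, and $t$-maximal ideals are prime. Hence $I=\bigcap_{M\in\Max_t(R)}IR_M$ for every fractional $t$-ideal $I$. (If $z\ne0$ lies in the intersection, then the $t$-ideal $z^{-1}I\cap R$ lies in no $M$, so it equals $R$.)

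\item {\tt Fact 3} (prime avoidance). An ideal contained in a finite union of ideals, at most two of which are not prime, is contained in one of them.
\end{itemize}

Let $I$ be a fractional ideal. By Fact 1, and since a scalar can be absorbed into $X$, the class of $I_t$ is regular in ${\mathcal S}_t(R)$ if and only if
\begin{equation}\label{eq:reg}
I_t=(I^2X)_t\quad\text{for some fractional ideal }X.
\end{equation}

The next lemma is well known. We include its proof for completeness.

\begin{lemma}\label{lem:loc}
Let $R$ be a PVMD and $M\in\Max_t(R)$. Then $R_M$ is a valuation domain, and $I_tR_M=IR_M$ for every fractional ideal $I$.
\end{lemma}

\begin{proof}
Let $F$ be a finitely generated fractional ideal. Since $(FF^{-1})_t=R$, there are $f\in F$ and $u\in F^{-1}$ with $fu\notin M$. Then $F_v\subseteq u^{-1}R\subseteq fR_M$, so $F_vR_M=FR_M=fR_M$. Thus every finitely generated ideal of the local domain $R_M$ is principal, which makes $R_M$ a valuation domain. Taking the union over all finitely generated $F\subseteq I$ gives $I_tR_M=IR_M$.
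\end{proof}

\section{\bf Clifford $t$-regularity}\label{sec:3}

\begin{thm}[Kabbaj--Mimouni]\label{thm:main}
Let $R$ be a PVMD. Then ${\mathcal S}_t(R)$ is a Clifford semigroup if and only if $R$ is of Krull type.
\end{thm}

We need one lemma, which holds in any domain.

\begin{lemma}\label{lem:sep}
Suppose that a nonzero $x\in R$ lies in infinitely many $t$-maximal ideals. Then there are $t$-maximal ideals $M_1,M_2,\dots$ containing $x$, and elements $y_1,y_2,\dots$ of $R$, such that $y_n\in M_m$ if and only if $m=n$.
\end{lemma}

\begin{proof}
We choose $y_n\in M_n$ recursively, keeping the set
\[
\Omega_n=\{M\in\Max_t(R)\mid x\in M\text{ and } y_1,\dots,y_n\notin M\}
\]
infinite. The set $\Omega_0$ is infinite by hypothesis. At step $n\geq 1$, let $P$ be the set of elements of $R$ that lie in all but finitely many members of $\Omega_{n-1}$. This is a proper ideal containing $x$. It is a $t$-ideal, because a nonzero finitely generated $F\subseteq P$ lies in all but finitely many members of $\Omega_{n-1}$, and so does $F_v$.

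Pick $M_n\in\Omega_{n-1}$ with $M_n\neq P$. For $i<n$ we have $y_i\in M_i\setminus M_n$, so $M_n\ne M_i$. Being $t$-maximal, $M_n$ is therefore contained in none of $P,M_1,\dots,M_{n-1}$. By Fact 3, we may pick
\[
y_n\in M_n\setminus(P\cup M_1\cup\dots\cup M_{n-1}).
\]
As $y_n\notin P$, the set $\Omega_n$ is infinite, and the recursion continues. Finally, $y_n\notin M_m$ for $m<n$ by the choice of $y_n$, and for $m>n$ because $M_m\in\Omega_{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf Necessity.} Suppose that a nonzero $x\in R$ lies in infinitely many $t$-maximal ideals. Take $M_n$ and $y_n$ from Lemma~\ref{lem:sep}, and put $V_n=R_{M_n}$. The ideal $(x,y_n)\subseteq M_n$ is $t$-invertible, so $(x,y_n)(x,y_n)^{-1}\nsubseteq M_n$. Hence there is $u_n\in(x,y_n)^{-1}$ with $u_n\notin V_n$. Since $xu_n$ and $y_nu_n$ belong to $R$, we have
\begin{equation}\label{eq:u}
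xu_n\in R,\qquad u_n\notin V_n,\qquad u_n\in V_m\ \text{ for } m\neq n.
\end{equation}
So $I=R+\sum_{n\ge1}u_nR$ is a fractional ideal, and $IV_n=V_n+u_nV_n=u_nV_n$ because $V_n$ is a valuation domain.

Assume that $I_t=(I^2X)_t$, as in \eqref{eq:reg}. Lemma~\ref{lem:loc} gives $u_nV_n=u_n^2XV_n$, that is, $XV_n=u_n^{-1}V_n$ for every $n$. On the other hand, $1$ lies in the $v$-closure of a finitely generated subideal of $I^2X$. Hence $1\in(F^2X)_t$, where $F=R+u_1R+\dots+u_{n-1}R$ for some $n$. For this $n$ we have $FV_n=V_n$ by \eqref{eq:u}, and Lemma~\ref{lem:loc} yields
\[
1\in F^2XV_n=XV_n=u_n^{-1}V_n.
\]
Thus $u_n\in V_n$, contrary to \eqref{eq:u}. So the class of $I_t$ is not regular.

\medskip
{\bf Sufficiency.} Suppose that $R$ is of Krull type. Every class in ${\mathcal S}_t(R)$ contains an integral $t$-ideal $I$. Put $X=(I:I^2)$, so that $(I^2X)_t\subseteq I$. By \eqref{eq:reg}, it is enough to show that each nonzero $a\in I$ lies in $(I^2X)_t$.

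For each $M\in\Max_t(R)$ we choose $g_M\in I^2$ with
\begin{equation}\label{eq:g}
aI^2\subseteq g_MIR_M,
\end{equation}
as follows. If $I^2\subseteq aIR_M$, take $g_M=a^2$. Otherwise take any $g_M\in I^2\setminus aIR_M$. The ideals of the valuation domain $R_M$ form a chain, so in this case $aI\subseteq g_MR_M$, and multiplying by $I$ gives \eqref{eq:g}.

The first case occurs whenever $a\notin M$, hence for all but finitely many $M$. So the $g_M$ generate a finitely generated nonzero ideal $G\subseteq I^2$. Since $g_MG^{-1}\subseteq R$, \eqref{eq:g} gives $aG^{-1}I^2\subseteq IR_M$ for every $M$. By Fact 2, $aG^{-1}I^2\subseteq I$, that is, $aG^{-1}\subseteq X$. As $G$ is $t$-invertible,
\[
a\in aR=(G\cdot aG^{-1})_t\subseteq (I^2X)_t.\qedhere
\]
\end{proof}

A Pr\"ufer domain is a PVMD in which every nonzero ideal is a $t$-ideal. The theorem therefore contains the following results, neither of which entered its proof.

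\begin{corollary}[Bazzoni \cite{Ba1,Ba2}; Bazzoni--Salce \cite{BS}]
The Clifford regular Pr\"ufer domains are exactly those of finite character. In particular, all valuation domains are Clifford regular.
\end{corollary}

Following \cite{AHZ}, call $R$ pseudo-integrally closed if $(F_t:F_t)=R$ for every nonzero finitely generated ideal $F$. The next statement is Conjecture 3.1 of \cite{KM}, which was settled by Halter-Koch (see also \cite[Section 4]{GP}). It takes only a few more lines.

\begin{corollary}[Halter-Koch \cite{HK}]
For a pseudo-integrally closed domain, Clifford $t$-regularity is equivalent to being of Krull type.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that a pseudo-integrally closed Clifford $t$-regular domain $R$ is a PVMD. Let $F$ be a nonzero finitely generated ideal, and write $F_t=(F^2X)_t$. As $F$ is finitely generated, we may replace $X$ by a finitely generated subideal. Then $J=FX$ is finitely generated and $F_t=(FJ)_t$. By Fact 1, $JF_t\subseteq F_t$ and $J^{-1}F_t\subseteq(FJJ^{-1})_t\subseteq F_t$. So $J$ and $J^{-1}$ both lie in $(F_t:F_t)=R$. It follows that $X\subseteq F^{-1}$ and $J^{-1}=R$. Hence $R=J_v=J_t\subseteq(FF^{-1})_t$, and $F$ is $t$-invertible.
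\end{proof}

\section{\bf Examples}\label{sec:4}

The proof of necessity shows that, in a PVMD, any data satisfying \eqref{eq:u} give an ideal $xR+\sum_n xu_nR$ whose $t$-closure is not regular. The two rings below are well known to be B\'ezout, so the $t$-operation is trivial on them.

\begin{example}
Let $R=\mathbb Z+T\mathbb Q[T]$, with $T$ an indeterminate, and let $p_n$ be the $n$th prime number. Take $x=T$, $M_n=p_nR$ and $u_n=1/p_n$. Then \eqref{eq:u} holds, so the ideal $(T/2,\,T/3,\,T/5,\dots)$ is not regular.
\end{example}

\begin{example}
Let $R$ be the ring of entire functions, which is not Clifford regular by \cite{ZZ}. Take $x=\sin\pi z$, $M_n=(z-n)R$ and $u_n=1/(z-n)$. Again \eqref{eq:u} holds, so the functions $(\sin\pi z)/(z-n)$, $n\geq1$, generate an ideal that is not regular.
\end{example}

\end{document}
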